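\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\PGSO}{PGSO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\def\A{\mathbf A}\def\C{\mathbf C}\def\Z{\mathbf Z}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cH{\mathcal H}\def\cV{\mathcal V}

\begin{document}
\title[A Kohnen--Skoruppa integral on $\GSp_8$]{A Kohnen--Skoruppa integral on $\GSp_8$\\ and the poles of the Spin $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

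\begin{abstract}
We construct a Rankin--Selberg integral for the degree sixteen Spin $L$-function of $\PGSp_8$ that does not require a Whittaker model. Its Eisenstein series is induced from a Saito--Kurokawa lift. We also show that, for a cuspidal representation nearly equivalent to a generic one, this $L$-function has a pole at $s=1$ exactly when the representation is a lift from $\PGSp_6$ through triality. By work of Arthur and Xu, this applies to all cuspidal representations with generic parameter, including holomorphic ones.
\end{abstract}
\maketitle

\section{Introduction}

Kohnen and Skoruppa \cite{ks} obtained the Spin $L$-function of a Siegel cusp form of genus two by integrating it against a Saito--Kurokawa lift and a Klingen Eisenstein series. Pollack and Shah extended this to all cuspidal representations of $\PGSp_4$ \cite{ps1}, and then found a related integral on $\PGSp_6$ \cite{ps2}. Such integrals reach representations without a Whittaker model. A principal aim in studying them is to understand the poles of the $L$-function, which should detect functorial lifts.

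This paper treats $\PGSp_8$ over an arbitrary number field $F$. Let $H\subset\GSp_8$ be the group of pairs in $\GL_2\times\GSp_6$ with equal similitude. Let $\sigma$ be a cuspidal representation of the metaplectic group $\Mp_2$, and let $E(h,f_s)$ be a Klingen Eisenstein series on $\GSp_6$ induced from the Saito--Kurokawa lift of $\sigma$. For $\phi$ in a cuspidal representation $\pi$ of $\PGSp_8$, set
\[
I(\phi,f_s)=\int_{Z(\A)H(F)\backslash H(\A)}\phi(h)E(h,f_s)\,dh .
\]
Our first result, Theorem \ref{main1}, is that this integral unfolds to a Fourier--Jacobi period of $\pi$ against $\sigma$ and represents
\begin{equation}\label{ratio}
\mathcal L^S(s)=\frac{L^S(\pi,\Spin,s)}{\zeta^S(2s)\,L^S(\sigma,2s+\frac12)} .
\end{equation}
It applies in particular to every non-generic $\pi$ with a nonzero Fourier coefficient of type $(6,1,1)$. For these $\pi$ we obtain the meromorphic continuation of the $L$-function, and we show that a pole at $s=1$ forces a period over $H$ to be nonzero. No trace formula is used.

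Our second result, Theorem \ref{main2}, says when the pole occurs. The stabilizer in $\Spin_9(\C)$ of a non-isotropic spinor is a copy of $\Spin_7(\C)$, which differs from the usual one by a triality automorphism of $\Spin_8(\C)$. Suppose that $\pi$ is nearly equivalent to a generic cuspidal representation. We prove that $s=1$ is the only possible pole in $\mathrm{Re}(s)\ge0$, and that it occurs if and only if $\pi$ is a weak lift from $\PGSp_6$ along this embedding. This is the genus four counterpart of the theorem of Gan and Savin \cite{gs} on $\PGSp_6$ and $G_2$.

For generic $\pi$, the Spin $L$-function of $\GSp_8$ was represented by Bump and Ginzburg \cite{bg}. The construction closest to ours is the two-variable integral of Bump, Friedberg and Ginzburg \cite{bfg}, also for generic $\pi$; one may think of $\sigma$ as a cuspidal replacement for their second variable. Ginzburg \cite{gi} treated the half-spin $L$-function of $\mathrm{GSO}_{10}$. In genus three there is also Pollack's integral for holomorphic forms \cite{po}, and the Spin lifting of Chenevier and Gan \cite{cg}. The combination of theta lifts with triality used for Theorem \ref{main2} comes from \cite{cl,cg}; see also \cite{gh}. The use of a parabolic that is not self-associate to exclude poles is due to Langlands and Kim \cite{kim}. The ingredients of that theorem are thus known, but we have not found its statement in the literature.

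The results have two limitations. The Fourier--Jacobi period vanishes on holomorphic Siegel modular forms, so we do not obtain an integral representation for them. They are covered by Theorem \ref{main2} when their parameter is generic, but only through the results of Arthur and Xu.

Section \ref{global} defines the integral. Section \ref{theorems} unfolds it and states the main theorems. Sections \ref{unram} and \ref{ram} contain the unramified and ramified calculations, and Section \ref{poles} determines the poles.

\section{Global constructions}\label{global}

Fix a nontrivial character $\psi$ of $F\backslash\A$, and write $[X]=X(F)\backslash X(\A)$. Automorphic representations are realized on smooth vectors, and ``generic'' means globally generic. We ignore positive constants coming from Haar measures.

\subsection{Groups and embeddings}
Let $G=\GSp_8$ act on the right on a space with symplectic basis $e_1,\dots,e_4,f_1,\dots,f_4$. Denote its similitude by $\nu$ and its center by $Z$. The torus element $t(a_1,\dots,a_4;\nu)$ multiplies $e_i$ by $a_i$ and $f_i$ by $\nu/a_i$. The roots $\epsilon_i-\epsilon_j$ and $\epsilon_i+\epsilon_j$ take the values $a_i/a_j$ and $a_ia_j/\nu$ on it.

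For $i=1,2,3$, let $N_i$ be the Heisenberg group with roots $2\epsilon_i$ and $\epsilon_i\pm\epsilon_j$, $j>i$. Its center $C_i$ is the root group of $2\epsilon_i$. Write $u(z)$ for the elements of $C_3$. For $i=1,2$, let $\psi_i$ be the character of $[N_i]$ obtained by applying $\psi$ to the coordinate of $\epsilon_i-\epsilon_{i+1}$.

Let $G_1\cong\SL_2$ be the symplectic group of $\langle e_2,f_2\rangle$, and $G_2\cong\Sp_4$ that of $\langle e_3,e_4,f_3,f_4\rangle$. The stabilizer of $f_3$ in $G_2$ is the Jacobi group $J=N_3\rtimes\SL_2$. Put $a(y)=t(y,y,y,y;y)$, let $A$ be the torus of these elements, and set
\[
M=(G_1\times G_2)\rtimes A,\qquad R=C_2\times J .
\]
Functions on $\GSp_4$ are regarded as functions on $M$ through its action on $\langle e_3,e_4,f_3,f_4\rangle$.

The group $H$ is the stabilizer of $\langle e_2,f_2\rangle$ in $G$. Let $Q\subset H$ be the stabilizer of the line $Ff_1$. Its Levi subgroup is $Z\times M$. Its unipotent radical $U\subset N_1$ has roots $\epsilon_1\pm\epsilon_3$, $\epsilon_1\pm\epsilon_4$, $2\epsilon_1$, so $\delta_Q=|\nu|^3$ on $M$.

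\subsection{The Saito--Kurokawa lift}
Let $\omega$ be the Weil representation of the double cover of $J(\A)$ on $\mathcal S(\A)$ in which $u(z)$ acts by $\psi(-z)$. Put $\theta(r;\eta)=\sum_{x\in F}(\omega(r)\eta)(x)$.

For $g\in\GL_2$, let $m(g)\in\GSp_4$ fix $f_3$, multiply $e_3$ by $\det g$, and act by $g$ on $\langle e_4,f_4\rangle$. Under $\PGSp_4\cong\SO_5$, the group $m(\GL_2)N_3$ is the stabilizer of an isotropic plane. The corresponding mixed model of the Weil representation $\Omega$ of $\PGSp_4\times\Mp_2$ is $\mathcal S(M_2(\A)\times\A)$. We choose its coordinates and additive character so that
\begin{equation}\label{mixed}
\begin{aligned}
(\Omega(m(g),h)\alpha)(Y,\cdot)&=|\det g|\,\omega(h)\alpha(h^{-1}Yg,\cdot),\\
(\Omega(u(z))\alpha)(Y,\cdot)&=\psi(-z\det Y)\,\alpha(Y,\cdot),\\
(\Omega(n)\alpha)(1,\cdot)&=\omega(n)\alpha(1,\cdot)\qquad(n\in N_3).
\end{aligned}
\end{equation}
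We abbreviate $\alpha_{g,h}=(\Omega(g,h)\alpha)(1,\cdot)\in\mathcal S(\A)$.

Let $\sigma$ be an irreducible genuine cuspidal representation of $\Mp_2(\A)$. Its lift $\Sigma$ is generated by the functions
\[
\Theta(g)=\int_{[\SL_2]}\ \sum_{Y\in M_2(F),\,x\in F}(\Omega(g,h)\alpha)(Y,x)\,\xi(h)\,dh,\qquad \xi\in\sigma .
\]
It lies in the discrete spectrum of $\PGSp_4$ and is not generic \cite{pssk,gan}. It need not be cuspidal.

At an unramified place with residue field of order $q$, let $\beta^{\pm1}$ be the Satake parameters of the representation $\omega_v\otimes\sigma_v$ of $J(F_v)$, as in \cite{shen}. Put $L(\sigma_v,s)=(1-\beta q^{-s})^{-1}(1-\beta^{-1}q^{-s})^{-1}$. By the Shimura--Waldspurger correspondence, $L^S(\sigma,s)$ is either the $L$-function of a cuspidal representation of $\mathrm{PGL}_2$ or a product $L^S(\mu,s+\frac12)L^S(\mu,s-\frac12)$ with $\mu^2=1$. In both cases it is meromorphic, and it is finite and nonzero at $s=\frac52$.

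\subsection{The global integrals}
Extend $|\nu|$ from $M(\A)$ to a character $\chi_Q$ of $Q(\A)$ trivial on $Z(\A)U(\A)$. Let $f_s$ be a holomorphic smooth section of the representation of $H(\A)$ induced, without normalization, from $\chi_Q^{s+1}\Sigma$. We view $f_s$ as a function on $Z(\A)U(\A)Q(F)\backslash H(\A)$ and put
\[
E(h,f_s)=\sum_{\gamma\in Q(F)\backslash H(F)}f_s(\gamma h).
\]
This is the pullback of a Klingen Eisenstein series on $\GSp_6$. It continues meromorphically, as a family of continuous maps from smooth sections to functions of moderate growth \cite{lapid}.

Let $\pi$ be a cuspidal representation of $G(\A)$ with trivial central character, and define $I(\phi,f_s)$ as in the introduction. For $\Theta\in\Sigma$ and $\mathrm{Re}(s)$ large, we also define
\[
I^Q(\phi\otimes\Theta,s)=\int_{[M]}\phi_U(g)\Theta(g)|\nu(g)|^{s-2}\,dg,\qquad \phi_U(g)=\int_{[U]}\phi(ng)\,dn .
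\]
Unfolding the Eisenstein series gives
\begin{equation}\label{IK}
I(\phi,f_s)=\int_{K_H}I^Q(\pi(k)\phi\otimes\Theta_{s,k},s)\,dk,
\end{equation}
where $K_H$ is the standard maximal compact subgroup and $f_s(gk)=|\nu(g)|^{s+1}\Theta_{s,k}(g)$ for $g\in M(\A)$.

\section{Main theorems}\label{theorems}

\subsection{Unfolding}
Define successively
\begin{gather*}
\phi_1(g)=\int_{[N_1]}\phi(ng)\psi_1^{-1}(n)\,dn,\qquad
\phi_2(g)=\int_{[N_2]}\phi_1(ng)\psi_2^{-1}(n)\,dn,\\
\phi_3(g)=\int_{F\backslash\A}\phi_2(u(z)g)\psi(-z)\,dz .
\end{gather*}
Thus $\phi_3$ is the Fourier coefficient of type $(6,1,1)$. Put
\[
\ell(\phi\otimes\Theta)=\int_{[J]}\phi_3(r)\Theta(r)\,dr,\qquad
\cP(\phi,\eta,\xi)=\int_{[J]}\phi_3(r)\theta(r;\eta)\xi(r)\,dr .
\]
The form $\cP$ is the \emph{Fourier--Jacobi period} of $\pi$ against $\sigma$. Both forms are $J(\A)$-invariant, and both transform by $\psi_1\psi_2$ when $N_1N_2$ acts on $\phi$.

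If $\pi$ is not generic, the tower property of Fourier--Jacobi coefficients \cite{grs2} shows that the integral of $\phi_3\theta$ over $[N_3]$ is a cuspidal function on $\Mp_2$. So if $\pi$ is not generic and $\phi_3\ne0$, then $\cP\ne0$ for some $\sigma$.

Let $M$ act diagonally on $\pi\otimes\Sigma$.

\begin{proposition}\label{unfold}
For $\Phi=\phi\otimes\Theta$ and $\mathrm{Re}(s)$ large,
\begin{equation}\label{unfolded}
I^Q(\Phi,s)=\int_{R(\A)\backslash M(\A)}\ell(g\Phi)|\nu(g)|^{s-2}\,dg ,
\end{equation}
and the integral converges absolutely. If $\Theta$ is defined by $\alpha$ and $\xi$, then
\begin{equation}\label{maass}
\ell(g\Phi)=\int_{\SL_2(\A)}\cP(\pi(g)\phi,\alpha_{g,h},\sigma(h)\xi)\,dh .
\end{equation}
\end{proposition}

\begin{proof}
We make three Fourier expansions and check convergence afterwards.

First expand $\phi_U$ along $N_1/U\cong\mathbf G_a^2$. The constant term vanishes by cuspidality. The other characters form the $G_1(F)$-orbit of $\psi_1$, with stabilizer $C_2(F)$. Hence $I^Q$ is the integral of $\phi_1\Theta|\nu|^{s-2}$ over $(C_2G_2A)(F)\backslash M(\A)$.

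Next integrate over $[C_2]$ and expand along $N_2/C_2\cong\mathbf G_a^4$. The constant term vanishes, because $\psi_1$ is trivial on the unipotent radical of the stabilizer of $\langle f_1,f_2\rangle$. The other characters form the $G_2(F)$-orbit of $\psi_2$, with stabilizer $J(F)$. Hence $I^Q$ is the integral of $\phi_2\Theta|\nu|^{s-2}$ over $(RA)(F)\backslash M(\A)$.

Finally expand along $C_3$:
\[
\phi_2(g)=\phi_2^0(g)+\sum_{y\in F^\times}\phi_3(a(y)g).
\]
We claim that $\int_{[J]}\phi_2^0(rg)\Theta(rg)\,dr=0$. Apply Parseval's formula on $[N_3/C_3]$. The trivial character contributes nothing, by cuspidality along the stabilizer of $\langle f_1,f_2,f_3\rangle$. The other characters form one $\SL_2(F)$-orbit. It is represented by a character of the root $\epsilon_3-\epsilon_4$, whose stabilizer is the root group of $2\epsilon_4$. The corresponding coefficient of $\Theta$ is invariant under the adelic points of that root group, since $\Sigma$ is not generic. Integration over the root group therefore produces the constant term of $\phi$ along the Siegel parabolic, which is zero. This proves the claim. Collapsing the sum over $y$ gives \eqref{unfolded}.

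We now show that the three integrals converge absolutely. Put $t_i=|a_i|/|\nu|^{1/2}$, so that $|\nu|=t_1^2$ on $M$. Sum the absolute value of each integrand over the rational torus elements that are no longer divided out. By reduction theory it suffices to estimate these sums in terms of $t_1,\dots,t_4$, where $t_4\gg1$, and in the first integral also $t_3\gg1$. The function $\Theta$ and the measure grow polynomially. The derivatives of $\phi$ are bounded, and they decrease rapidly as $t_1$ or $t_1t_2t_3t_4$ tends to infinity. The sums run over nonzero frequencies in fixed fractional ideals. Integration by parts shows that they have fixed polynomial growth and decrease rapidly in $t_1/t_2$. In the last two integrals they also decrease rapidly in $t_2/t_3$. Now the inequalities
\[
t_2\gg t_1,\qquad t_3\gg\min(1,t_2),\qquad t_4\gg1,\qquad t_1t_2t_3t_4\ll1
\]
confine $t_2,t_3,t_4$ between fixed powers of $t_1$. So the integral over these three variables is $O(t_1^{-c})$ for $t_1\le1$, with $c$ independent of $s$, and it decreases rapidly for $t_1\ge1$. This gives convergence, with bounds continuous in $\phi$ and $\Theta$.

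For \eqref{maass}, note that $\ell$ involves only the $\psi^{-1}$-coefficient of $\Theta$ along $C_3$. By \eqref{mixed}, this coefficient comes from the terms with $Y\in\SL_2(F)$. Unfolding that sum, its value at $rg$, for $r\in J(\A)$, is
\[
\int_{\SL_2(\A)}\theta(r;\alpha_{g,h})\,\xi(rh)\,dh .
\]
Integrating against $\phi_3(rg)$ gives \eqref{maass}.
\end{proof}

\subsection{The Euler product}
Let $v$ be a finite place of odd residue characteristic at which $\pi_v$, $\sigma_v$ and $\psi_v$ are unramified. Let $v_0\in\pi_v$ and $\xi_0\in\sigma_v$ be spherical vectors, and let $\eta_0$ and $\alpha^0$ be the characteristic functions of $\cO_v$ and $M_2(\cO_v)\times\cO_v$. We call these data \emph{standard}. A \emph{Fourier--Jacobi functional} is a $J(F_v)$-invariant form $\cP_v$ on $\pi_v\otimes\omega_v\otimes\sigma_v$ that transforms by $\psi_1\psi_2$ under $N_1N_2$ in the first variable. For such a form put
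\[
\ell_v(g)=\int_{\SL_2(F_v)}\cP_v(\pi_v(g)v_0,\alpha^0_{g,h},\sigma_v(h)\xi_0)\,dh .
\]
Then $\ell_v(1)=\cP_v(v_0,\eta_0,\xi_0)$.

\begin{theorem}\label{local}
For every Fourier--Jacobi functional, and for $\mathrm{Re}(s)$ large,
\[
\int_{R(F_v)\backslash M(F_v)}\ell_v(g)|\nu(g)|^{s-2}\,dg=\ell_v(1)\,\frac{L(\pi_v,\Spin,s)}{\zeta_v(2s)L(\sigma_v,2s+\frac12)} .
\]
\end{theorem}

The proof is in Section \ref{unram}. For a finite set $S$ of places, let $I^Q_S(\Phi,s)$ be the integral \eqref{unfolded} taken over $R(F_S)\backslash M(F_S)$. Recall $\mathcal L^S(s)$ from \eqref{ratio}.

\begin{corollary}\label{euler}
If $\phi$, $\alpha$ and $\xi$ are standard outside $S$, then $I^Q(\Phi,s)=I^Q_S(\Phi,s)\mathcal L^S(s)$ for $\mathrm{Re}(s)$ large.
\end{corollary}

\begin{proof}
We follow Piatetski-Shapiro and Rallis \cite{psr}. Let $S'\supseteq S$ be finite, $v\notin S'$, and $g'\in M(F_{S'})$. In \eqref{maass}, fix the data away from $v$ and integrate over the components of $h$ away from $v$. This exhibits $g_v\mapsto\ell(g_vg'\Phi)$ as the function $\ell_v$ of a Fourier--Jacobi functional, with $\ell_v(1)=\ell(g'\Phi)$. By Theorem \ref{local}, adding $v$ to $S'$ multiplies $I^Q_{S'}$ by the factor of $\mathcal L^S$ at $v$. Now pass to the limit over $S'$.
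\end{proof}

Let $\cV$ be the closed span of the tensors in Corollary \ref{euler}, taken in the completed projective tensor product of $\pi$ and $\Sigma$ at each finite level. It is a smooth representation of $G(F_S)\times\GSp_4(F_S)$. The corollary holds on $\cV$ by continuity.

\begin{proposition}\label{bad}
Suppose that $\cP$ is nonzero on some data that are standard outside $S$. For every $s_0\in\C$ there is $\Phi\in\cV$ such that $I^Q_S(\Phi,s)$ extends to an entire function that is nonzero at $s_0$.
\end{proposition}

This is proved in Section \ref{ram}.

\subsection{Main theorems}

\begin{theorem}\label{main1}
Let $\pi$ be a cuspidal representation of $\PGSp_8(\A)$ with a nonzero Fourier--Jacobi period against $\sigma$, and let $S$ be a sufficiently large finite set of places.
\begin{enumerate}
\item For data that are standard outside $S$, and $\mathrm{Re}(s)$ large,
\[
I(\phi,f_s)=\frac{L^S(\pi,\Spin,s)}{\zeta^S(2s)L^S(\sigma,2s+\frac12)}\int_{K_{H,S}}I^Q_S(\pi(k)\phi\otimes\Theta_{s,k},s)\,dk .
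\]
\item The function $L^S(\pi,\Spin,s)$ is meromorphic on $\C$, and every pole of $\mathcal L^S(s)$ is a pole of some $I(\phi,f_s)$.
\item If $L^S(\pi,\Spin,s)$ has a pole at $s=1$, then
\[
\int_{Z(\A)H(F)\backslash H(\A)}\phi(h)\mathcal E(h)\,dh\ne0
\]
for some $\phi\in\pi$ and some coefficient $\mathcal E$ of the polar part of an Eisenstein series $E(h,f_s)$ at $s=1$.
\end{enumerate}
\end{theorem}

Let $\iota:\Spin_7(\C)\to\Spin_9(\C)$ be the composite of the usual inclusion into $\Spin_8(\C)$, a triality automorphism, and the usual inclusion into $\Spin_9(\C)$. The two choices of triality give conjugate maps, and
\begin{equation}\label{branch}
\Spin\circ\,\iota=1\oplus\Std\oplus\Spin,\qquad \Std\circ\,\iota=1\oplus\Spin .
\end{equation}
Write $c(\pi_v)$ for the Satake parameter of $\pi_v$.

\begin{theorem}\label{main2}
Let $\pi$ be a cuspidal representation of $\PGSp_8(\A)$ that is nearly equivalent to a generic cuspidal representation, and let $S$ be sufficiently large. Then $L^S(\pi,\Spin,s)$ is meromorphic on $\C$. In $\mathrm{Re}(s)\ge0$ it is holomorphic except for a possible pole of order at most two at $s=1$. The following are equivalent.
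\begin{enumerate}
\item $L^S(\pi,\Spin,s)$ has a pole at $s=1$.
\item There is a generic cuspidal representation $\pi_0$ of $\PGSp_6(\A)$ with $c(\pi_v)=\iota(c(\pi_{0,v}))$ for almost all $v$.
\end{enumerate}
When these hold, $L^S(\pi,\Std,s)$ also has a pole at $s=1$.
\end{theorem}

Theorem \ref{main1} is proved in Section \ref{ram}, and Theorem \ref{main2} in Section \ref{poles}.

\section{Unramified calculation}\label{unram}

In this section we prove Theorem \ref{local}, and we drop the subscript $v$ from the field and the representations. Let $\varpi$ be a uniformizer and put $X=q^{-s}$.

Let $P=LN$ be the parabolic with $N=N_1N_2N_3$, so that $L\cong\GL_1^3\times\GL_2$. The functional $\ell_0(w)=\cP_v(w,\eta_0,\xi_0)$ on $\pi$ is invariant under $N(\cO)$. It transforms by $\psi$ under the root groups of $\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$ and $2\epsilon_3$.

For $\lambda\in\Z^3$ put $\varpi^\lambda=t(\varpi^{\lambda_1},\varpi^{\lambda_2},\varpi^{\lambda_3},1;1)$, and call $\lambda$ \emph{dominant} if $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. For $g\in\GL_2$, let $l(g)\in L$ fix $f_1,f_2,f_3$ and act by $g$ on $\langle e_4,f_4\rangle$. Let $\mathcal M_n$ be the set of cosets $g\GL_2(\cO)$ with $g$ integral and $\det g$ of valuation $n$. For such $g$,
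\begin{equation}\label{delta}
\delta_P^{1/2}(\varpi^\lambda l(g))=q^{-4\lambda_1-3\lambda_2-2\lambda_3-9n/2}.
\end{equation}
Define
\[
W_n(\lambda)=q^{-n/2}\sum_{g\in\mathcal M_n}\delta_P^{-1/2}(\varpi^\lambda l(g))\,\ell_0(\pi(\varpi^\lambda l(g))v_0).
\]
The equivariance of $\ell_0$ under the three root groups gives
\begin{equation}\label{support}
W_n(\lambda)=0\quad\text{if }\lambda_1<\lambda_2,\ \text{ or }\lambda_2<\lambda_3,\ \text{ or }2\lambda_3+n<0 .
\end{equation}

\begin{lemma}\label{series}
The integral in Theorem \ref{local} equals
\[
\sum_{n_1,n_2,n_3\ge0}X^{2n_1+2n_2+n_3}\,q^{-n_2}\,W_{n_3}(n_1+n_2,n_2,0).
\]
\end{lemma}

\begin{proof}
The Iwasawa decomposition reduces the integral to a sum over $t=t(y,a_2,a_3,y;y)$ modulo units. Let $n_1,n_2,n_3\in\Z$ be the valuations of $y/a_2$, $a_2/a_3$ and $a_3^2/y$. Then $y$ has valuation $2n_1+2n_2+n_3$, and the weight of $t$ is
\begin{equation}\label{weight}
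|y|^{s-2}\,|a_2^2/y|^{-1}|a_3^2/y|^{-2}=X^{2n_1+2n_2+n_3}q^{4n_1+6n_2+5n_3}.
\end{equation}
Modulo $Z$ and units, $t=\varpi^\lambda l(g)$, where $\lambda=(n_1+n_2,n_2,0)$ and $\det g$ has valuation $n_3$. The $\GSp_4$-component of this element is $m(g)$. By \eqref{mixed} and the $J$-invariance of $\cP_v$,
\[
\ell_v(t)=q^{-n_3}\int_{\SL_2(F)}\mathbf 1_{M_2(\cO)}(h^{-1}g)\,\ell_0(\pi(\varpi^\lambda l(h^{-1}g))v_0)\,dh .
\]
The integral is the sum over $\mathcal M_{n_3}$. By \eqref{delta}, $\ell_v(t)=q^{-4n_1-7n_2-5n_3}W_{n_3}(\lambda)$. This vanishes if some $n_i$ is negative. Multiplying by \eqref{weight} proves the lemma.
\end{proof}

We next find a formula for $W_n(\lambda)$. Let $x_1,\dots,x_4$ be the usual coordinates on the torus $\widehat T$ of $\Spin_9(\C)$, so that $\C[\widehat T]$ is spanned by the $x^\mu$ with $\mu\in\Z^4\cup(\Z+\frac12)^4$. Let $\mathcal W$ be the Weyl group, put $\rho=(\frac72,\frac52,\frac32,\frac12)$, and define
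\[
\chi(r)=\frac{\sum_{w\in\mathcal W}\mathrm{sgn}(w)\,w(x^\rho r)}{\sum_{w\in\mathcal W}\mathrm{sgn}(w)\,w(x^\rho)}\qquad(r\in\C[\widehat T]).
\]
This operator is linear over $\C[\widehat T]^{\mathcal W}$. It sends a dominant monomial to the corresponding irreducible character. It kills $x^\mu$ if $\mu+\rho$ has a zero coordinate or two coordinates of equal absolute value.

The Satake isomorphism identifies the spherical Hecke algebra of $L/Z$ with
\[
\cH=\C[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}][\kappa],\qquad \kappa=(x_1x_2x_3)^{1/2}(x_4^{1/2}+x_4^{-1/2}).
\]
The element $\varpi^\lambda$ corresponds to $x^\lambda$. The sum over $l(\mathcal M_n)$ corresponds to $q^{n/2}h_n$, where
\[
\sum_{n\ge0}h_nX^n=(1-\kappa X+x_1x_2x_3X^2)^{-1}.
\]
Put $b=q^{-1/2}(\beta+\beta^{-1})$ and $D_i=1-bx_i^{-1}+q^{-1}x_i^{-2}$. For $r\in\cH$ set
\[
\Lambda^\natural(r)=\ell_0(v_0)\cdot\chi(rD_1D_2D_3)(c(\pi)).
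\]

We use the uniqueness theorem and explicit formula of Shen \cite{shen} for Whittaker--Shintani functions. For $\Sp_8$ and the Jacobi group $J$, at torus elements commuting with $\SL_2$, they state that
\begin{equation}\label{shenformula}
W_0(\lambda)=\Lambda^\natural(x^\lambda)\qquad(\lambda\text{ dominant}).
\end{equation}
We need an extension of this formula to the similitude group.

\begin{proposition}\label{WS}
For $\lambda$ dominant and $n\ge0$, we have $W_n(\lambda)=\Lambda^\natural(x^\lambda h_n)$.
\end{proposition}

\begin{proof}
Let $K_P\subset G(\cO)$ be the parahoric subgroup attached to $P$, and let $\pi_N$ be the normalized Jacquet module. The map $\pi^{K_P}\to\pi_N^{L(\cO)}$ is bijective, by the corresponding statement for Iwahori subgroups \cite{cas}. So $\cH$ acts on $\pi^{K_P}$, and the subalgebra $\C[\widehat T]^{\mathcal W}$ acts by evaluation at $c(\pi)$. Put $\Lambda(r)=\ell_0(r\cdot v_0)$.

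If $\lambda$ is dominant and $g$ is integral, then $\varpi^\lambda l(g)$ conjugates $N(\cO)$ into itself. By the Iwahori factorization of $K_P$, the average of $\sum_{g\in\mathcal M_n}\pi(\varpi^\lambda l(g))v_0$ over $N(\cO)$ is fixed by $K_P$. Averaging changes neither the value of $\ell_0$ nor the image in $\pi_N$. Therefore
\[
W_n(\lambda)=\Lambda(x^\lambda h_n)\qquad(\lambda\text{ dominant}),
\]
and it suffices to show that $\Lambda=\Lambda^\natural$.

Both functionals factor through the quotient of $\cH$ by the ideal generated by the invariants vanishing at $c(\pi)$. This quotient is finite dimensional. The identity
\[
\kappa^2=x_1x_2x_3\Big(\chi(x_1)+1-\sum_{i\le3}(x_i+x_i^{-1})\Big)
\]
shows that it is spanned by the $x^\lambda$ and the $\kappa x^\lambda$. Dominant $\lambda$ suffice, because the inverse of $x_1^3x_2^2x_3$ is a polynomial in $x_1^3x_2^2x_3$ in a finite dimensional algebra. In view of \eqref{shenformula}, it remains to prove that $W_1(\lambda)=\Lambda^\natural(\kappa x^\lambda)$ for dominant $\lambda$.

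The Hecke operator of $G(\cO)a(\varpi)G(\cO)$ acts on $v_0$ by $q^5\,\mathrm{tr}\,\Spin(c(\pi))$, and the character of $\Spin$ is $\kappa\prod_{i\le3}(1+x_i^{-1})$. Since $a$ is minuscule, the single cosets have representatives $n\varpi^{-e}l(g)$ with $e\in\{0,1\}^3$, $g\in\mathcal M_1$ and $n\in N(\cO)$. For each $e$ and $g$ there are $q^{9/2}\delta_P^{-1/2}(\varpi^{-e}l(g))$ of them. Applying $\ell_0\circ\pi(\varpi^\lambda)$ for dominant $\lambda$ gives
\begin{equation}\label{recursion}
\mathrm{tr}\,\Spin(c(\pi))\,W_0(\lambda)=\sum_{e\in\{0,1\}^3}W_1(\lambda-e).
\end{equation}
The terms with $\lambda-e$ not dominant vanish by \eqref{support}. Hence \eqref{recursion} determines $W_1$ from $W_0$, by induction on $\lambda_1+\lambda_2+\lambda_3$.

The numbers $\Lambda^\natural(x^\lambda)$ and $\Lambda^\natural(\kappa x^\lambda)$ also satisfy \eqref{recursion}, by the linearity of $\chi$ over invariants. So we need only check that $\Lambda^\natural(\kappa x^\mu)=0$ when $\mu=\lambda-e$ is not dominant. Suppose $\mu_i=\mu_{i+1}-1$ with $i=1$ or $2$. Then $x^{\rho+\mu}\kappa D_1D_2D_3$ is symmetric in $x_i$ and $x_{i+1}$, so its alternating sum is zero. Otherwise $\mu_3=-1$. Then the exponents of $(x_3,x_4)$ in each of its monomials lie in $\{1,0,-1\}\times\{1,0\}$, and each monomial is killed.
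\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemma \ref{series} and Proposition \ref{WS}, the integral is $\ell_v(1)$ times the value at $c(\pi)$ of the power series
\[
\mathcal Z=\chi\left(\frac{D_1D_2D_3}{(1-x_1X^2)(1-q^{-1}x_1x_2X^2)(1-\kappa X+x_1x_2x_3X^2)}\right).
\]
Let $\chi'$ be the analogue of $\chi$ for the Weyl group $\mathcal W'$ of $\Spin_5$, acting on $x_3,x_4$, with $\rho'=(\frac32,\frac12)$. Then $\chi=\chi\circ\chi'$. The polynomial
\[
\Delta=(1-\kappa X+x_1x_2x_3X^2)(1-\kappa x_3^{-1}X+x_1x_2x_3^{-1}X^2)
\]
is $\mathcal W'$-invariant. It is the Euler factor of the four-dimensional representation of $\Spin_5$, twisted by $(x_1x_2)^{1/2}$. Inspection of exponents gives
\[
\chi'(D_3)=1,\qquad \chi'(\kappa x_3^{-1}D_3)=0,\qquad \chi'(x_3^{-1}D_3)=q^{-1}\chi'(x_3^{-3})=-q^{-1}.
\]
Consequently
\begin{equation}\label{KSid}
\chi'\left(\frac{D_3}{1-\kappa X+x_1x_2x_3X^2}\right)=\frac{1-q^{-1}x_1x_2X^2}{\Delta}.
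\end{equation}
This is the local form of the identity of Kohnen and Skoruppa. Its numerator cancels the second factor in the denominator of $\mathcal Z$.

The symmetric powers of the four-dimensional representation of $\Spin_5\cong\Sp_4$ are irreducible. So, with $x_0=(x_1x_2x_3x_4)^{1/2}$, we have $\Delta^{-1}=\sum_{m\ge0}\chi'(x_0^m)X^m$, and
\[
\mathcal Z=\sum_{n,m\ge0}\chi(x_1^nx_0^mD_1D_2)\,X^{2n+m}.
\]
The last three exponents of $x^\rho x_0^m$ are $\frac m2+\frac52$, $\frac m2+\frac32$ and $\frac m2+\frac12$. Lowering the first of these by $1$ or $2$ creates a repetition, so $D_2$ may be replaced by $1$. For the same reason $\chi(x_1^nx_0^m)=0$ for $n=-1,-2$. Hence
\[
\mathcal Z=(1-bX^2+q^{-1}X^4)\sum_{n,m\ge0}\chi(x_1^nx_0^m)\,X^{2n+m}.
\]
The first factor is $L(\sigma,2s+\frac12)^{-1}$. The $k$th symmetric power of the Spin representation of $\Spin_9$ has character $\sum_{2j+2n+m=k}\chi(x_1^nx_0^m)$, where $j,n,m\ge0$ \cite{brion}. So the remaining sum evaluates to $(1-X^2)L(\pi,\Spin,s)$.
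\end{proof}

\section{Ramified calculation}\label{ram}

We treat all places of $S$ together. We use the theorem of Dixmier and Malliavin \cite{dm}: every vector in a smooth Fr\'echet representation of a Lie group is a finite sum of convolutions of vectors with compactly supported smooth functions. The analogous statement at finite places is immediate.

\begin{proof}[Proof of Proposition \ref{bad}]
Choose $\phi,\eta,\xi$, standard outside $S$, with $\cP(\phi,\eta,\xi)\ne0$. Take $\alpha=\alpha'\otimes\eta$, where $\alpha'$ is standard outside $S$ and $\alpha'_S\ge0$ is concentrated near the identity matrix. By \eqref{maass}, the resulting $\Phi_3\in\cV$ has $\ell(\Phi_3)\ne0$.

Convolve $\Phi_3$, in the factor $\pi$, with a Schwartz function on $C_3(F_S)$ whose Fourier transform $w$ lies in $C_c^\infty(F_S^\times)$. The result $\Phi_2$ satisfies $\ell(a(y)\Phi_2)=w(y)\ell(a(y)\Phi_3)$. So
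\begin{equation}\label{mellin}
\int_{F_S^\times}\ell(a(y)\Phi_2)|y|^{s-5}\,d^\times y
\end{equation}
is entire, and it is nonzero at $s_0$ for a suitable $w$.

Write $\Phi_2=\sum_i\int_{G_2(F_S)}\varphi_i(g)\,g\Psi_i\,dg$, with $\varphi_i\in C_c^\infty(G_2(F_S))$ and $\Psi_i\in\cV$. Let $\overline\varphi_i(g)=\int_{J(F_S)}\varphi_i(rg)\,dr$. The orbit of $\psi_2$ identifies $J(F_S)\backslash G_2(F_S)$ with an open subset of the dual of $(N_2/C_2)(F_S)$. By Fourier inversion there are Schwartz functions $w_i$ on $N_2(F_S)$ with
\[
\int_{N_2(F_S)}w_i(n)\psi_2(gng^{-1})\,dn=\overline\varphi_i(g).
\]
Put $\Phi_1=\sum_i\pi(w_i)\Psi_i$. Since $A$ fixes $\psi_2$, we have $\ell(a(y)g\Phi_1)=\sum_i\overline\varphi_i(g)\ell(a(y)g\Psi_i)$. Since $A$ normalizes $J$, it follows that
\[
\int_{J(F_S)\backslash G_2(F_S)}\ell(a(y)g\Phi_1)\,dg=\ell(a(y)\Phi_2)\qquad(y\in F_S^\times).
\]

Repeat this construction, starting from $\Phi_1$, with $(G_1,C_2,N_1,\psi_1)$ in place of $(G_2,J,N_2,\psi_2)$. This is possible because $C_2\backslash G_1$ is open in the dual of $N_1/U$, and $AG_2$ fixes $\psi_1$ and normalizes $C_2$. We obtain $\Phi\in\cV$ with
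\[
\int_{C_2(F_S)\backslash G_1(F_S)}\ell(g'g\Phi)\,dg=\ell(g'\Phi_1)\qquad(g'\in(AG_2)(F_S)).
\]
In the coordinates $a(y)g_2g_1$, the invariant measure on $R\backslash M$ is $|y|^{-3}d^\times y\,dg_2\,dg_1$. Hence $I^Q_S(\Phi,s)$ equals \eqref{mellin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (1) follows from \eqref{IK} and Corollary \ref{euler}.

For (2), let $\varphi\in C_c^\infty(H(\A))$ be the characteristic function of $H(\cO_v)$ at each $v\notin S$. Given $\Theta$, define a holomorphic section by
\[
f_s(h)=\int_{Q(\A)}\varphi(p^{-1}h)\,\chi_Q(p)^{s+1}\Theta(p)\,d_lp ,
\]
where $d_lp$ is a left Haar measure. Unfolding gives $I^Q(\pi(\varphi)\phi\otimes\Theta,s)=I(\phi,f_s)$. The right side is a meromorphic family of continuous bilinear forms in $(\phi,\Theta)$, so it extends to $\cV$. Every $\Phi\in\cV$ is a finite sum $\sum_i\pi(\varphi_i)\Psi_i$. Therefore $I^Q(\Phi,s)$ is meromorphic, and each of its poles is a pole of some $I(\phi,f_s)$. Now apply Corollary \ref{euler} to the vectors supplied by Proposition \ref{bad}.

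Part (3) follows from (2), since $\zeta^S(2)L^S(\sigma,\frac52)$ is finite and nonzero.
\end{proof}

\section{Poles and triality}\label{poles}

\subsection{Preliminaries}
All orthogonal groups in this section are split. We use the following known results.
\begin{enumerate}
\item[(a)] Let $\pi$ be a generic cuspidal representation of $\PGSp_8$. If its theta lift to $\PGSO_8$ is nonzero, that lift is cuspidal and has a generic constituent. Otherwise its lift to $\PGSO_{10}$ is nonzero and cuspidal \cite{grs1,mo}.
\item[(b)] Let $\tau$ be a generic cuspidal representation of $\PGSO_8$. If $L^S(\tau,\Std,s)$ has a pole at $s=1$, then the theta lift of $\tau$ to $\PGSp_6$ is cuspidal and has a generic constituent \cite{grs1}.
\item[(c)] On Satake parameters, these theta correspondences are given by the usual inclusions $\Spin_7\subset\Spin_8\subset\Spin_9\subset\Spin_{10}$ \cite{rallis,cl,cg}.
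\item[(d)] For any generic cuspidal $\tau$ on $\PGSO_8$, the function $L^S(\tau,\Std,s)$ is a product of partial $L$-functions of distinct self-dual unitary cuspidal representations of general linear groups \cite{ckpss,grs2}. It therefore has at most a simple pole at $s=1$, no other pole, and no zero at $s=1$.
\item[(e)] If $\pi_0$ is a generic cuspidal representation of $\PGSp_6$, then $L^S(\pi_0,\Std,s)L^S(\pi_0,\Spin,s)$ has no zero at $s=1$. This is Shahidi's non-vanishing theorem \cite{sha} for the Levi subgroup of type $C_3$ in $F_4$.
\end{enumerate}
The references for (a) and (b) concern isometry groups. The statements pass to similitude groups, because non-vanishing, cuspidality and genericity can all be tested after restriction.

\begin{lemma}\label{E6}
If $\tau$ is a cuspidal representation of $\PGSO_{10}(\A)$, then its partial half-spin $L$-function is meromorphic on $\C$ and holomorphic for $\mathrm{Re}(s)\ge0$.
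\end{lemma}

\begin{proof}
We recall the argument of Langlands \cite{lan} and Kim \cite{kim}. Pull $\tau$ back to a Levi subgroup of type $D_5$ in the split adjoint group $E_6$. On sections that are spherical outside $S$, the global intertwining operator is
\[
\frac{L^S(\tau,\Spin^+,s)}{L^S(\tau,\Spin^+,s+1)}\prod_{v\in S}M_v(s),
\]
where the $M_v(s)$ are the local operators. Either half-spin representation occurs, for one of the two parabolics of this type. The global and local operators are meromorphic. No $M_v(s)$ is the zero operator at any $s$, as one sees from sections supported in the open cell.

The opposition involution of $E_6$ exchanges the two standard parabolics of type $D_5$, so neither is self-associate. The global operator is therefore holomorphic for $\mathrm{Re}(s)\ge0$ \cite[IV.3]{mw}. It follows that the ratio of $L$-functions is meromorphic on $\C$ and holomorphic in that half-plane. Starting from the region of absolute convergence and moving left in steps of length one proves the lemma.
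\end{proof}

\subsection{Proof of Theorem \ref{main2}}
After enlarging $S$, we may assume that $\pi$ is generic. If (2) holds, then \eqref{branch} gives
\[
L^S(\pi,\Spin,s)=\zeta^S(s)L^S(\pi_0,\Std,s)L^S(\pi_0,\Spin,s),
\]
which has a pole at $s=1$ by (e). For the remaining assertions we use the two cases of (a).

Suppose first that the lift of $\pi$ to $\PGSO_8$ vanishes. Let $\tau$ be a constituent of its cuspidal lift to $\PGSO_{10}$. A half-spin representation of $\Spin_{10}$ restricts to the Spin representation of $\Spin_9$. By (c) and Lemma \ref{E6}, $L^S(\pi,\Spin,s)$ is meromorphic and has no pole in $\mathrm{Re}(s)\ge0$.

Otherwise let $\tau$ be a generic cuspidal constituent of the lift to $\PGSO_8$. Let $\tau'$ and $\tau''$ be its twists by the two pinned automorphisms of order three. They are again generic and cuspidal, and their standard $L$-functions are the two half-spin $L$-functions of $\tau$. By (c),
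\[
L^S(\pi,\Spin,s)=L^S(\tau',\Std,s)L^S(\tau'',\Std,s),\qquad L^S(\pi,\Std,s)=\zeta^S(s)L^S(\tau,\Std,s).
\]
By (d), the first function is holomorphic apart from a pole of order at most two at $s=1$, and the second has a pole at $s=1$.

Suppose that (1) holds. We are then in the second case, and one of the two factors has a pole, say that of $\tau'$. By (b) and (c) there is a generic cuspidal $\pi_0$ on $\PGSp_6$ such that $c(\tau'_v)$ is the image of $c(\pi_{0,v})$ in $\Spin_8(\C)$ for almost all $v$. Undoing the triality and including into $\Spin_9(\C)$ gives $c(\pi_v)=\iota(c(\pi_{0,v}))$. \qed

\subsection{Holomorphic Siegel modular forms}
The next statement uses \cite{arthur,xu}, and it inherits their dependence on the twisted weighted fundamental lemma. Nothing earlier in the paper does.

\begin{corollary}
Theorem \ref{main2} holds for every cuspidal representation of $\PGSp_8(\A)$ whose restriction to $\Sp_8$ has a generic Arthur parameter. In particular it holds for holomorphic Siegel cusp forms of genus four, of any level, with trivial central character and generic parameter. If the transfer to $\GL_9$ is cuspidal, then $L^S(\pi,\Spin,s)$ is holomorphic for $\mathrm{Re}(s)\ge0$.
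\end{corollary}

\begin{proof}
Automorphic descent \cite{grs2} gives a generic cuspidal representation of $\Sp_8(\A)$ with the same parameter, and hence with trivial central character. It occurs in the restriction of a generic cuspidal representation $\pi'$ of $\PGSp_8(\A)$. By \cite[Theorem 1.1]{xu}, the discrete representations of $\PGSp_8$ with this parameter lie in the twists of a single global packet by quadratic Hecke characters. So $\pi$ is nearly equivalent to a twist of $\pi'$, which is again generic. The last assertion follows because $L^S(\pi,\Std,s)$ is entire when the transfer is cuspidal.
\end{proof}

\end{document}
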